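\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{$\Pi_3$-completeness theorems for derivability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\PR}{\mathrm{Pr}_T}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Prov}{\mathrm{Prov}_T}
\newcommand{\Proof}{\mathrm{Proof}_T}
\newcommand{\ConL}{\mathrm{Con}^{\mathrm{L}}}
\newcommand{\ConS}{\mathrm{Con}^{\mathrm{S}}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\D}[1]{\mathbf{D#1}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\GL}{\mathsf{GL}}
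\newcommand{\KD}{\mathsf{KD}}
\newcommand{\MN}{\mathsf{MN}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\df}{\mathsf{ne}}
\newcommand{\st}{\mathsf{start}}
\newcommand{\hl}{\mathsf{h}}
\newcommand{\NN}{\mathfrak{N}}

\begin{document}

\maketitle

\begin{abstract}
Every modal formula can be read as a derivability condition on the $\Sigma_1$ provability predicates of a $\Sigma_1$-sound theory.
We prove that the set of conditions under which the second incompleteness theorem holds is $\Pi_3$-complete.
This is the highest complexity that its definition allows.
It is attained already for monotonic predicates and for theorems of $\GL$ of modal depth two, whereas at depth one the problem is decidable.
We also find a single condition such that the propositional provability logic of the class of $\Sigma_1$ predicates satisfying it is $\Pi_3$-complete.
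Finally, we prove that the set of conditions satisfied by no Rosser provability predicate is not recursively enumerable.
\end{abstract}

\section{Introduction}

Whether a theory $T$ proves its own consistency depends on the provability predicate $\PR(x)$ used to express it.
By L\"ob \cite{Lob}, the sentence $\neg \PR(\gn{0=1})$ is unprovable under the following derivability conditions:
\begin{description}
\item [D1:] If $T \vdash \varphi$, then $T \vdash \PR(\gn{\varphi})$.
\item [D2:] $T \vdash \PR(\gn{\varphi \to \psi}) \to \bigl(\PR(\gn{\varphi}) \to \PR(\gn{\psi}) \bigr)$.
\item [D3:] $T \vdash \PR(\gn{\varphi}) \to \PR(\gn{\PR(\gn{\varphi})})$.
\end{description}
For Rosser provability predicates this sentence is provable, and such a predicate can satisfy $\D{2}$ (Bernardi and Montagna \cite{BM}, Arai \cite{Ara}) or $\D{3}$ (Arai \cite{Ara}).
Much work has gone into locating the boundary between these two situations.
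Consider, for instance, the following weakening of $\D{2}$:
\begin{description}
\item [M:] If $T \vdash \varphi \to \psi$, then $T \vdash \PR(\gn{\varphi}) \to \PR(\gn{\psi})$.
\end{description}
Kurahashi \cite{Kur21} proved that $\M$ and $\D{3}$ make some sentence of the form $\neg \bigl(\PR(\gn{\varphi}) \land \PR(\gn{\neg \varphi})\bigr)$ unprovable, although they are compatible with the provability of $\neg \PR(\gn{0=1})$.
In \cite{Kur25} he derived the unprovability of the latter sentence from conditions strictly weaker than L\"ob's.
The question behind such results is: \emph{which derivability conditions yield the second incompleteness theorem?}

A second line of research determines all the modal consequences of given conditions.
Its model is Solovay's theorem \cite{Sol}, which identifies the logic of the canonical predicate of a $\Sigma_1$-sound theory as $\GL$.
Kurahashi treated the class of all provability predicates \cite{Kur24} and the Rosser predicates satisfying $\D{2}$ \cite{Kur20}.
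Kogure and Kurahashi \cite{KK1} proved arithmetical completeness theorems for five logics of predicates satisfying $\M$.
Further conditions are treated in \cite{Kog,KK2,KK3}, and \cite{KK2} contains a survey.
In these theorems the logic of the relevant class has a simple axiomatization, and it is already the logic of a single $\Sigma_1$ member of the class.
One may therefore ask: \emph{does every derivability condition have an arithmetical completeness theorem?}

We answer both questions for $\Sigma_1$ predicates of a $\Sigma_1$-sound theory, taking as derivability conditions all schemata given by modal formulas.
\begin{enumerate}
\item The set of conditions that yield the second incompleteness theorem is $\Pi_3$-complete (Theorem \ref{G2} and Corollary \ref{G2cor}).
More precisely, from $e$ we compute a theorem $A_e$ of $\GL$, of modal depth two, such that the second incompleteness theorem holds under $A_e$ if and only if the $e$-th recursively enumerable (r.e.) set is not recursive.
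Thus no r.e.\ list of versions of the second incompleteness theorem subsumes all the others.
\item There is one condition such that the logic of the class of $\Sigma_1$ predicates satisfying it is $\Pi_3$-complete (Theorem \ref{Logic}).
This logic has no r.e.\ axiomatization, and it is not the logic of any single predicate.
\item The set of conditions satisfied by no Rosser provability predicate is not r.e.\ (Theorem \ref{Rosser}).
\end{enumerate}
In the first two results, $\Pi_3$ is the upper bound that one reads off from the definitions.
In this respect they resemble Vardanyan's theorem \cite{Var} on the $\Pi_2$-completeness of quantified provability logic, but here the modal language is propositional.

The reason for the high complexity is the following.
If $\PR(x)$ is $\Sigma_1$ and $T$ proves $\PR(\gn{\varphi}) \lor \PR(\gn{\psi})$, then $T$ proves $\varphi$ or $\psi$, and a search through proofs finds one of them.
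A condition can thus force infinitely many choices, and every $\Sigma_1$ predicate has to make them recursively.
We arrange that the choices must separate two given r.e.\ sets.
The main technical work is the converse: any recursive way of choosing is realized by a predicate whose consistency is provable.

We use several known ideas.
The simulation of register machines by modal formulas goes back to Isard \cite{Isa}; Chagrov and Zakharyaschev \cite{CZ} used such simulations to prove the undecidability of the disjunction property.
Our predicates change their behavior when an unwanted proof appears, as in Guaspari and Solovay \cite{GS}, and they detect such proofs by propositional reasoning, as in \cite{Kur20,KK1}.
The idea of making a Solovay-style construction wait for the disjunction property comes from the embedding theorems of Shavrukov \cite{Sha} and Zambella \cite{Zam}.
Those theorems concern the canonical predicate.
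Here the predicate itself has to be constructed, and it must satisfy the given condition for all sentences.

Section \ref{Sec:PP} fixes the definitions and settles the case of modal depth one.
In Section \ref{Sec:Prog} we translate finite programs into derivability conditions.
Section \ref{Sec:Str} develops a Kripke semantics for these conditions, and Section \ref{Sec:Real} transfers it to arithmetic.
The $\Pi_3$-completeness theorems are proved in Section \ref{Sec:Main}, and Rosser predicates are treated in Section \ref{Sec:Ros}.
Section \ref{Sec:FW} lists open problems.

\section{Provability predicates}\label{Sec:PP}

We fix a primitive recursively axiomatized $\Sigma_1$-sound extension $T$ of Peano Arithmetic $\PA$ in the language $\LA$ of arithmetic.
We make the usual assumptions on the G\"odel numbering: $0$ is not the number of a formula, a proper subformula has a smaller number than the whole formula, a formula containing the numeral $\gn{\varphi}$ has a larger number than $\varphi$, and the number of a proof is at least that of its conclusion.
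Let $\Proof(x,y)$ and $\Prov(x)$ be the canonical proof and provability predicates.
We write $W_e$ for the $e$-th r.e.\ set and $\Phi_j$ for the $j$-th partial recursive function.

\subsection{Derivability conditions}

Our definitions are those of \cite{KK1}.
A formula $\PR(x)$ is a \emph{provability predicate} of $T$ if the numbers $n$ with $\PA \vdash \PR(\overline{n})$ are exactly the G\"odel numbers of theorems of $T$.
Such a predicate satisfies $\D{1}$, and it satisfies $\M$ if it satisfies $\D{2}$.
A \emph{Rosser provability predicate} is a formula
\[
\exists y \bigl(\mathrm{Fml}(x) \land \Prf(x,y) \land \forall z<y\, \neg \Prf(\dot{\neg}(x),z)\bigr),
\]
where $\mathrm{Fml}(x)$ defines the set of formulas, $\dot{\neg}$ represents negation, and $\Prf$ is a primitive recursive formula with two properties.
First, $\PA$ proves $\Prf(\gn{\varphi},\overline{n}) \leftrightarrow \Proof(\gn{\varphi},\overline{n})$ for all $\varphi$ and $n$.
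Second, $\PA$ proves that $\exists y \Prf(x,y) \leftrightarrow \Prov(x)$ holds for all formulas $x$.

Let $\ConL$ be $\neg \PR(\gn{0=1})$, and let $\ConS$ be the schema $\neg \bigl(\PR(\gn{\varphi}) \land \PR(\gn{\neg\varphi})\bigr)$.
If $T \vdash \ConS$, then $T \vdash \ConL$, and the converse holds under $\D{2}$.
Every Rosser predicate is a $\Sigma_1$ provability predicate with $\PA \vdash \ConL$.

A \emph{box combination} is a Boolean combination of $0=1$ and sentences of the form $\PR(\gn{\varphi})$.

\begin{lem}\label{True}
Let $\PR(x)$ be a $\Sigma_1$ provability predicate.
Then $\PR(\gn{\varphi})$ is true if and only if $T \vdash \varphi$, and every box combination provable in $T$ is true.
\end{lem}
\begin{proof}
The first assertion holds because $\PA$ proves exactly the true $\Sigma_1$ sentences.
A box combination is equivalent to a conjunction of implications between $\Sigma_1$ sentences.
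If such an implication is provable and its antecedent is true, then its consequent is provable, hence true.
\end{proof}

\subsection{Modal logics of provability predicates}

Modal formulas are built from variables and $\bot$ by $\to$ and $\Box$.
We write $\Diamond$ for $\neg\Box\neg$, and $\Box^{\leq n} B$ for $B \land \Box B \land \cdots \land \Box^n B$.
The \emph{depth} of a formula is the maximal number of nested boxes in it.
The logic $\KD$ is $\mathsf{K} + \neg\Box\bot$.
The logic $\MN$ is classical logic with the rules $A/\Box A$ and $A \to B/\Box A \to \Box B$.

An \emph{interpretation} based on $\PR(x)$ maps variables to sentences and satisfies $f(\bot) = (0=1)$, $f(A \to B) = f(A) \to f(B)$, and $f(\Box A) = \PR(\gn{f(A)})$.
We call $f(A)$ an \emph{instance} of $A$.
For $A = A(\vec{p})$ we also write it as $A(\vec{\varphi})$, where $\varphi_i = f(p_i)$.
We say that $\PR(x)$ \emph{satisfies} $A$ if $T$ proves all instances of $A$.
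The \emph{provability logic} $\PL(\PR)$ is the set of formulas that $\PR(x)$ satisfies.

\begin{defn}
Let $\G$ be the set of modal formulas $A$ such that $T \nvdash \ConL$ for every $\Sigma_1$ provability predicate of $T$ satisfying $\M$ and $A$.
\end{defn}

Being a provability predicate, satisfying $\M$, and satisfying $A$ are $\Pi_2$ properties of a formula.
Hence $\G$ is $\Pi_3$.
Its members of depth one are easy to describe.

\begin{prop}\label{Depth1}
If $A$ has depth at most one, then $A \in \G$ if and only if $\KD \nvdash A$.
\end{prop}
\begin{proof}
If $\KD \vdash A$, then a Rosser predicate satisfying $\D{2}$ \cite{BM,Ara} shows that $A \notin \G$.

Suppose that $A(\vec{p})$ is false at a world $w$ of a serial Kripke model.
Let $X$ be the nonempty set of valuations of $\vec{p}$ at the successors of $w$.
For each subformula $\Box B$ of $A$, take whichever of $\Box B$ and $\neg\Box B$ is true at $w$, and let $C(\vec{p})$ be the conjunction of these formulas.
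By the first incompleteness theorem there are sentences $\theta_v$ ($v \in X$), each consistent with $T$, of which provably exactly one holds.
Let $\varphi_i$ be the disjunction of the $\theta_v$ such that $v$ makes $p_i$ true.
For box-free $B$, we have $T \vdash B(\vec{\varphi})$ if and only if $w \Vdash \Box B$.

Assume that a $\Sigma_1$ provability predicate satisfies $\M$ and $A$.
By Lemma \ref{True}, $C(\vec{\varphi})$ is true, and so $T \nvdash \neg C(\vec{\varphi})$.
Let $\varepsilon_i$ be $0=0$ if $w \Vdash p_i$, and $0=1$ otherwise.
Take simultaneous fixed points
\[
T \vdash \psi_i \leftrightarrow \bigl(C(\vec{\psi}) \land \varepsilon_i\bigr) \lor \bigl(\neg C(\vec{\psi}) \land \varphi_i\bigr).
\]
Then $T \vdash C(\vec{\psi}) \to \neg A(\vec{\psi})$, so $T \vdash \neg C(\vec{\psi})$.
Hence $T \vdash \psi_i \leftrightarrow \varphi_i$ for all $i$, and $\M$ gives $T \vdash \neg C(\vec{\varphi})$, a contradiction.
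So there is no such predicate, and $A \in \G$.
\end{proof}

\section{Programs as derivability conditions}\label{Sec:Prog}

\subsection{Programs}

\begin{defn}[Programs and solutions]
A \emph{program} $P$ consists of a number $k \geq 1$ of registers, a finite set of states, and a finite set of clauses, in the following sense.
\begin{itemize}
\item A \emph{term} for register $i$ is $n$ or $x_i + n$, where $n \in \omega$.
\item A \emph{pattern} is an expression $s(t_1,\ldots,t_k)$, where $s$ is a state and $t_i$ is a term for register $i$.
A pattern without variables is a \emph{configuration}.
\item A \emph{clause} has the form $a_1,\ldots,a_r \Rightarrow a$, where $r \geq 0$, the $a_j$ are patterns, and $a$ is a pattern or $\bot$.
Each variable of the clause must occur exactly once in $a_1,\ldots,a_r$ and must also occur in $a$.
\end{itemize}
A set $M$ of configurations is a \emph{solution} of $P$ if, for every numerical instance of a clause whose premises lie in $M$, the conclusion lies in $M$.
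In particular, that conclusion is not $\bot$.
\end{defn}

We will be interested in solutions that are co-r.e.
The first lemma is a form of an argument of Shoenfield \cite{Sho}.

\begin{lem}\label{Ext}
There is a uniformly partial recursive sequence of $\{0,1\}$-valued functions $\Psi_e$ such that $\Psi_e$ has a total recursive $\{0,1\}$-valued extension if and only if $W_e$ is recursive.
\end{lem}
\begin{proof}
Put $\Psi_e(\langle n,j\rangle) = 1 - \Phi_j(\langle n,j\rangle)$ if $n$ enters $W_e$ at some step $l$ and $\Phi_j(\langle n,j\rangle)$ converges to $0$ or $1$ within $l$ steps.
Otherwise leave it undefined.
If $W_e$ is recursive, so is the domain of $\Psi_e$, and we can extend $\Psi_e$ by $0$.
Conversely, let $\Phi_j$ be a total $\{0,1\}$-valued extension of $\Psi_e$.
Then $n$ can enter $W_e$ only before $\Phi_j(\langle n,j\rangle)$ converges, so $W_e$ is recursive.
\end{proof}

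\begin{prop}\label{Univ}
There is a program $P_\ast$ with a state $\on$ such that $P_\ast$ has a co-r.e.\ solution containing $\on(e,0,\ldots,0)$ if and only if $W_e$ is recursive.
\end{prop}
\begin{proof}
We omit the zeros in registers $3,\ldots,k$.
Take a deterministic register machine \cite{Min} with halting states $\hl_0$ and $\hl_1$ that behaves as follows on $\st(e,n)$.
It halts in $\hl_0(n,0)$ if $\Psi_e(n)=0$, it halts in $\hl_1(0,n)$ if $\Psi_e(n)=1$, and otherwise it runs forever.
We choose the machine in the standard way, so that $\PA$ proves these properties.

An instruction that increments register $i$ is a clause $s(\ldots,x_i,\ldots) \Rightarrow s'(\ldots,x_i+1,\ldots)$.
An instruction that tests and decrements it is a pair of clauses $s(\ldots,0,\ldots) \Rightarrow s'(\ldots,0,\ldots)$ and $s(\ldots,x_i+1,\ldots) \Rightarrow s''(\ldots,x_i,\ldots)$.
Here every other register $j$ carries $x_j$ on both sides.
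Let $P_\ast$ consist of these clauses and the following ones, where $\on$ and $\df$ are new states:
\begin{align*}
& \on(x_1,x_2) \Rightarrow \on(x_1,x_2+1), \qquad \on(x_1,x_2) \Rightarrow \st(x_1,x_2), \\
& \hl_0(x_1,0),\ \hl_1(0,x_2) \Rightarrow \df(x_1,x_2), \\
& \df(x_1+1,x_2+1) \Rightarrow \df(x_1,x_2), \qquad \df(0,0) \Rightarrow \bot.
\end{align*}

Let $M$ be a co-r.e.\ solution containing $\on(e,0)$.
It contains $\hl_0(n,0)$ if $\Psi_e(n)=0$, and it contains $\hl_1(0,n)$ if $\Psi_e(n)=1$.
By the last three clauses, it never contains both.
Enumerate the complement of $M$ until one of the two appears.
Put $\alpha(n)=1$ if $\hl_0(n,0)$ appears first, and $\alpha(n)=0$ otherwise.
Then $\alpha$ is a total recursive extension of $\Psi_e$, so $W_e$ is recursive.

Conversely, let $\alpha$ be a total recursive $\{0,1\}$-valued extension of $\Psi_e$.
Call the following configurations \emph{forbidden}: $\hl_0(n,0)$ when $\alpha(n)=1$; $\hl_1(0,n)$ when $\alpha(n)=0$; and all $\df(n,n)$.
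Let $M_\alpha$ be the set of configurations from which no forbidden one can be reached by zero or more applications of clauses with one premise.
This set is co-r.e., is closed under those clauses, and omits $\df(0,0)$.
It contains $\on(e,0)$ because $\alpha$ extends $\Psi_e$.
If it contains $\hl_0(n,0)$ and $\hl_1(0,n')$, then $\alpha(n) \neq \alpha(n')$.
Hence $n \neq n'$, and so $\df(n,n') \in M_\alpha$.
Thus $M_\alpha$ is a solution.
\end{proof}

\subsection{The condition $A_P$}

Fix a program $P$ with $k$ registers.
Identify its states with the numbers $k+2,\ldots,m$.
We will use Kripke models whose worlds have sorts $1,\ldots,m+1$.
The worlds of sort $1$ form chains, and a world of sort $j \leq m$ sees $j$ consecutive points of a chain.
Sort $i+1$ stands for register $i$, and sort $s$ stands for state $s$.

Since all variable-free formulas are trivial in $\KD$, we need a fixed point to tell the sorts apart.
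We use a finite version of Yablo's sentence, which marks every $(m+1)$-st point of a chain.
Put
\[
E(q) := q \leftrightarrow \bigwedge_{1 \leq i \leq m} \Box^i \neg q, \qquad L(q) := \Box^{\leq 2m+1} E(q).
\]
For $1 \leq j \leq m+1$, let $\sigma_j(q)$ be a Boolean combination saying that exactly $j$ of the formulas $\Diamond\Box^i q$ ($0 \leq i \leq m$) hold.
We translate the terms for register $i$ by
\[
0^* := \sigma_{i+1} \land \neg\Diamond\sigma_{i+1}, \qquad x_i^* := \sigma_{i+1} \land p_i, \qquad (t+1)^* := \sigma_{i+1} \land \Diamond t^*,
\]
where $\sigma_j$ means $\sigma_j(q)$.
We translate patterns and clauses by $\bot^* := \bot$ and
\begin{align*}
s(t_1,\ldots,t_k)^* & := \sigma_s \land \Diamond t_1^* \land \cdots \land \Diamond t_k^*, \\
(a_1,\ldots,a_r \Rightarrow a)^* & := \Diamond a_1^* \land \cdots \land \Diamond a_r^* \to \Diamond a^*.
\end{align*}
Let $B_P$ be the formula
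\[
\Box E(q) \to \bigwedge_{c \text{ a clause of } P} c^* \ \land\ \Box\Bigl(L(q') \to \bigwedge_{j} \bigl(\sigma_j(q) \leftrightarrow \sigma_j(q')\bigr)\Bigr).
\]
It is a Boolean combination of boxed formulas.

Next we reduce the depth.
Take a new variable $v_C$ for each subformula $\Box C$ of $B_P$.
For a subformula $C$ of $B_P$, let $C^\flat$ result from replacing each outermost subformula $\Box C'$ of $C$ by $v_{C'}$.
Let $\Def$ be the conjunction of all formulas $v_C \leftrightarrow \Box C^\flat$.
Let $B_P^\circ$ result from replacing each outermost $\Box C$ in $B_P$ by $\Box C^\flat$.
Finally, for $d := m+k$ and new variables $r_0,\ldots,r_d$, put
\[
\Alt := \bigvee_{i \leq d} \Box(r_0 \land \cdots \land r_{i-1} \to r_i).
\]
This formula is true at every Kripke world with at most $d$ successors.

\begin{defn}
The condition $A_P$ is the conjunction of
\[
\Box(r_0 \to r_1) \to (\Box r_0 \to \Box r_1), \qquad \neg\Box\bot, \qquad \Alt \lor (\Box\Def \to B_P^\circ).
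\]
\end{defn}

Thus $A_P$ is a Boolean combination of boxed formulas, it has depth two, and it is computable from $P$.

Call a sentence $\gamma$ a \emph{Yablo sentence} for $\PR(x)$ if $T \vdash E(\gamma)$.
Such sentences exist by the fixed point theorem.
For a configuration $a$, the formula $a^*$ contains only the variable $q$.
Put
\[
M(\PR,\gamma) := \{a \mid a \text{ is a configuration and } T \nvdash \neg a^*(\gamma)\}.
\]
If $h$ is the largest entry of $a$, let $R_a$ be the formula $\Box^{\leq h+2m+3}E(q) \to \neg a^*$.

\begin{prop}\label{Sound}
Let $\PR(x)$ be a $\Sigma_1$ provability predicate satisfying $A_P$, and let $\gamma$ be a Yablo sentence for it.
\begin{enumerate}
\item $M(\PR,\gamma)$ is a co-r.e.\ solution of $P$.
\item For each configuration $a$, we have $R_a \in \PL(\PR)$ if and only if $a \notin M(\PR,\gamma)$.
\end{enumerate}
\end{prop}
\begin{proof}
The logic $\PL(\PR)$ is normal.
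Substituting $\Box C$ for each $v_C$, we see that it contains $\Alt \lor B_P$.
Interpret $r_0,\ldots,r_d$ successively by sentences $\rho_i$ independent of $T + \rho_0 + \cdots + \rho_{i-1}$.
This instance of $\Alt$ is false.
By Lemma \ref{True}, every instance of $B_P$ is therefore true.
If $q$ is interpreted by $\gamma$, then the antecedent of $B_P$ is true, and hence so is its consequent.

1. Take a clause and values $n_i$ for its variables, and interpret $p_i$ by $n_i^*(\gamma)$.
By normality, the interpretation of the translation of each pattern is provably equivalent to $a^*(\gamma)$, where $a$ is the corresponding numerical instance of the pattern.
Moreover, an instance of $\Diamond C$ is true exactly when the corresponding instance of $C$ is consistent with $T$.
So the truth of the translated clause says that $M(\PR,\gamma)$ respects this numerical instance.
The set is clearly co-r.e.

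2. If $T \vdash R_a(\gamma)$, then $T \vdash \neg a^*(\gamma)$, because $T$ proves the antecedent.
Conversely, suppose $T \vdash \neg a^*(\gamma)$, and let $\varphi$ be any sentence.
The truth of the last conjunct of $B_P$ gives $T \vdash L(\varphi) \to \bigwedge_j (\sigma_j(\gamma) \leftrightarrow \sigma_j(\varphi))$.
The formula $a^*$ is built from the $\sigma_j$ with at most $h+2$ nested diamonds.
By normality, the antecedent of $R_a(\varphi)$ provably implies $a^*(\gamma) \leftrightarrow a^*(\varphi)$.
Hence $T \vdash R_a(\varphi)$.
\end{proof}

\section{Sorted Kripke models}\label{Sec:Str}

In this section we fix a program $P$, a co-r.e.\ solution $M$ of $P$, and a formula $\PR(x)$ that begins with $\exists$ and has $x$ as its only free variable.
We do not assume that $\PR(x)$ is a provability predicate.

Call an $\LA$-formula \emph{prime} if it is atomic or begins with a quantifier, and it is neither $0=1$ nor of the form $\PR(\gn{\varphi})$.
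Every $\LA$-formula is uniquely built from prime formulas and $0=1$ by connectives and the operation $\varphi \mapsto \PR(\gn{\varphi})$.
We can therefore evaluate $\LA$-formulas in Kripke models.
Prime formulas are the variables, $0=1$ is false, and $\PR(\gn{\varphi})$ is read as $\Box\varphi$.
An instance $f(B)$ is true at a world exactly when $B$ is true there under the valuation given by the sentences $f(p)$.

Let $D$ be a set of formulas, and give $\PR(\gn{\varphi})$ the value `true' exactly when $\varphi \in D$.
We write $D \models \beta$ if this makes the box combination $\beta$ true.
We say that $D$ \emph{admits} a finite set $\Gamma$ if, with these values, some valuation of the prime formulas makes all members of $\Gamma$ true.
For a world $w$, let $D_w$ be the set of formulas true at all successors of $w$.

\begin{defn}[Structures]
A \emph{structure} is a Kripke model in which each world $w$ has a sort in $\{1,\ldots,m+1\}$ and satisfies the following conditions.
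Worlds of sort $1$ are called \emph{base worlds}.
\begin{description}
\item [(S1)] A base world has exactly one successor, which is a base world.
We write $b^{(n)}$ for the world $n$ steps after the base world $b$.
\item [(S2)] If $w$ has sort $j$ with $2 \leq j \leq m$, then its base successors are exactly $b^{(0)},\ldots,b^{(j-1)}$ for some base world $b$.
If $w$ has sort $m+1$, then they include $b^{(0)},\ldots,b^{(m)}$ for some base world $b$.
\item [(S3)] If $w$ has sort $i+1$ with $1 \leq i \leq k$, then it has at most one non-base successor, and this has sort $i+1$.
The \emph{height} of $w$ is the number of steps in the maximal path from $w$ through worlds of this sort.
It may be $\infty$.
\item [(S4)] If the sort of $w$ is a state $s$, then $w$ has exactly $k$ non-base successors, one of each of the sorts $2,\ldots,k+1$.
If their heights $n_1,\ldots,n_k$ are all finite, then $s(n_1,\ldots,n_k) \in M$.
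\item [(S5)] If $w$ has sort $m+1$, then all instances of $A_P$ are true at $w$.
\end{description}
For a finite set $\Gamma$ of formulas, a \emph{$\Gamma$-structure} is a structure in which $\Gamma$ is true at every world.
Let $\Theta(\Gamma)$ be the set of formulas true at all worlds of all $\Gamma$-structures.
\end{defn}

Generated substructures and disjoint unions of $\Gamma$-structures are $\Gamma$-structures.
Every world has a base successor, and worlds of sort at most $m$ have at most $d$ successors.
Hence $\Theta(\emptyset)$ contains all instances of $A_P$, and it contains all instances of $\D{2}$.

The $\Gamma$-structures are the models of an r.e.\ first-order theory.
Its language has the accessibility relation, a predicate for each sort, and a predicate for the truth set of each $\LA$-formula.
For (S4) we use one axiom for each configuration outside $M$; this is where we need $M$ to be co-r.e.
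Consequently $\Theta(\Gamma)$ is r.e., uniformly in $\Gamma$ and in the formula $\PR(x)$.

\begin{lem}\label{Sort}
Let $w$ be a world of a structure, and fix a valuation of $q$.
If $w \Vdash L(q)$, then $w \Vdash \sigma_j(q)$ if and only if $w$ has sort $j$.
\end{lem}
\begin{proof}
Let $b$ be as in (S2), or let $b$ be the successor of $w$ if $w$ is a base world.
Then $E(q)$ holds at $b^{(0)},\ldots,b^{(2m)}$.
So any two positions in this list at which $q$ holds differ by more than $m$.
Also, for each $n \leq m$, $q$ holds at one of $b^{(n)},\ldots,b^{(n+m)}$.
Thus for each $n \leq m$ there is exactly one $i \leq m$ with $b^{(n)} \Vdash \Box^i q$, and different $n$ give different $i$.

It remains to show that a non-base successor $u$ of $w$ satisfies no $\Box^i q$ with $i \leq m$.
The world $u$ sees $c^{(0)}$ and $c^{(1)}$ for some base world $c$, and $E(q)$ holds at $u, c^{(0)},\ldots,c^{(m)}$.
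If $u \Vdash q$, then $q$ fails at $c^{(0)},\ldots,c^{(m)}$, contrary to $E(q)$ at $c^{(0)}$.
If $u \Vdash \Box^i q$ with $1 \leq i \leq m$, then $q$ holds at $c^{(i-1)}$ and $c^{(i)}$, contrary to $E(q)$ at $c^{(i-1)}$.
\end{proof}

A \emph{root} over a structure is a new world $w$, together with a sort and a set of successors in the structure, at which (S1)--(S5) hold.
No world sees $w$.
Neither these conditions nor $D_w$ depend on the values of the prime formulas at $w$.
So a root $w$ over a $\Gamma$-structure can be added to it, with a suitable valuation, to form a $\Gamma$-structure if and only if $D_w$ admits $\Gamma$.

\begin{lem}\label{Elim}
If $\varphi \in \Theta(\Gamma)$, then there is a box combination $\beta \in \Theta(\Gamma)$ such that $\varphi$ follows propositionally from $\Gamma$, $\beta$, and $\neg\, 0=1$.
\end{lem}
\begin{proof}
In $\bigwedge\Gamma \to \varphi$, replace the prime formulas occurring outside $\PR$ by $0=1$ or $\neg\, 0=1$ in all possible ways.
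Let $\beta$ be the conjunction of the results.
It suffices to show $\beta \in \Theta(\Gamma)$.
Suppose that $\beta$ is false at a world $w$ of a $\Gamma$-structure.
A new world with the same sort and successors as $w$ is a root, and some valuation makes $\Gamma$ true and $\varphi$ false at it.
This contradicts $\varphi \in \Theta(\Gamma)$.
\end{proof}

\begin{defn}
A finite set $\Gamma$ is \emph{good} if there is a $\Gamma$-structure and $D_w$ admits $\Gamma$ for every root $w$ over a $\Gamma$-structure.
\end{defn}

The next lemma shows that, for good $\Gamma$, the set $\Theta(\Gamma)$ behaves as the set of theorems of $T$ does in Lemma \ref{True}.

\begin{lem}\label{Full}
Let $\Gamma$ be good.
\begin{enumerate}
\item $\Theta(\Gamma) \models \beta$ for every box combination $\beta \in \Theta(\Gamma)$.
\item If $E(\gamma) \in \Gamma$ and $a$ is a configuration, then $\neg a^*(\gamma) \in \Theta(\Gamma)$ if and only if $a \notin M$.
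\end{enumerate}
\end{lem}
\begin{proof}
For each $\varphi \notin \Theta(\Gamma)$, choose a countable $\Gamma$-structure in which $\varphi$ fails somewhere.
Let $\NN_0$ be their disjoint union.
It is nonempty because $0=1$ is not in $\Theta(\Gamma)$.
Obtain $\NN_{l+1}$ by adding to $\NN_l$ all roots of sort at most $m$, with valuations making $\Gamma$ true.
This is possible because $\Gamma$ is good and the new worlds do not see each other.
Let $\NN$ be the union of the $\NN_l$.
It is a $\Gamma$-structure, and the formulas true at all its worlds are exactly those in $\Theta(\Gamma)$.

A root of sort at most $m$ has finitely many successors.
So for every such root over $\NN$, there is a world of $\NN$ with the same sort and successors.
In particular, $\NN$ has the following properties.
\begin{itemize}
\item [(a)] Each register sort has a world of height $0$.
Each world of a register sort is a successor of a world of the same sort.
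\item [(b)] Let $s$ be a state, and let $u_1,\ldots,u_k$ have sorts $2,\ldots,k+1$ and heights $n_1,\ldots,n_k$.
If some $n_i$ is infinite, or if $s(n_1,\ldots,n_k) \in M$, then some world of sort $s$ sees $u_1,\ldots,u_k$.
\end{itemize}

1. Let $t$ be a new world of sort $m+1$ that sees all of $\NN$.
We show that $t$ is a root.
Since (S2) is clear, we verify $A_P$ at $t$ under an arbitrary valuation of the modal variables on $\NN$.
Its first two conjuncts are clear.
If $t \Vdash \Box\Def$, then, by induction on $C$, the formulas $C$ and $C^\flat$ agree throughout $\NN$, and so $B_P$ and $B_P^\circ$ agree at $t$.
It therefore suffices to verify $B_P$.

Assume $t \Vdash \Box E(q)$.
By Lemma \ref{Sort}, $\sigma_j(q)$ defines sort $j$ in $\NN$, and the last conjunct of $B_P$ holds at $t$.
Consequently, for register $i$, the formula $n^*$ defines the worlds of sort $i+1$ and height $n$.
The formula $(x_i+n)^*$ defines the worlds of sort $i+1$ from which $n$ steps within this sort lead to a world satisfying $p_i$.

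Consider a clause $a_1,\ldots,a_r \Rightarrow a$, and suppose that each $a_j^*$ is true at some world $w_j$ of $\NN$.
Each variable $x_i$ of the clause occurs in exactly one premise.
From that occurrence we get a world $y_i$ of sort $i+1$ satisfying $p_i$.
Give $x_i$ the height of $y_i$ as its value, with $\infty + n = \infty$.
The heights of the non-base successors of $w_j$ are then the values of the terms of $a_j$.

If all variables have finite values, then the resulting instances of the premises lie in $M$ by (S4).
Since $M$ is a solution, $a$ is not $\bot$ and its instance lies in $M$.
If some variable has the value $\infty$, then this variable occurs in $a$.
So again $a$ is not $\bot$, and one of its terms has the value $\infty$.
In both cases write $a = s(t_1,\ldots,t_k)$.
Starting from $y_i$ or from a world of height $0$, we obtain by (a) a world $u_i \Vdash t_i^*$ whose height is the value of $t_i$.
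By (b), some world of $\NN$ satisfies $a^*$.
This verifies the translated clause at $t$.

Thus $t$ is a root.
Since $\Gamma$ is good, $t$ belongs to a $\Gamma$-structure, and so every $\beta \in \Theta(\Gamma)$ is true at $t$.
As $D_t = \Theta(\Gamma)$, the assertion follows.

2. By Lemma \ref{Sort}, $\sigma_j(\gamma)$ defines sort $j$ in every $\Gamma$-structure.
If $a \notin M$, then $a^*(\gamma)$ is true nowhere, by (S4).
If $a \in M$, then it is true somewhere in $\NN$, by (a) and (b).
\end{proof}

We now apply these notions to the theorems of $T$.
\begin{itemize}
\item $F_n$ is the set of formulas with G\"odel number at most $n$.
\item $\Gamma_n$ is the set of formulas having a $T$-proof with G\"odel number less than $n$.
Thus $\Gamma_0 = \emptyset$ and $\Gamma_{n+1} \subseteq F_n$.
\item $U_n$ is the set of box combinations in $F_n$ that appear within $n$ steps in the enumeration of $\Theta(\Gamma_l)$ for some $l \leq n$.
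\end{itemize}
These finite sets increase with $n$, and they are primitive recursive in $n$ and the G\"odel number of $\PR(x)$.
We have $U_0 = \emptyset$ and $U_n \subseteq \Theta(\Gamma_n)$.
Put $\Theta := \bigcup_n \Theta(\Gamma_n)$ and $U := \bigcup_n U_n$.
Then $\Theta$ contains all theorems of $T$, and $U$ is the set of box combinations in $\Theta$.
Lemma \ref{Elim} gives the following.

\begin{cor}\label{ThetaT}
If $T$ proves every member of $U$, then $\Theta$ is the set of theorems of $T$.
\end{cor}

\begin{defn}
An \emph{$n$-obstruction} is a set $D \subseteq F_n$ such that $D \models U_n$, $D$ contains no formula together with its negation, and $D$ does not admit $\Gamma_{n+1}$.
\end{defn}

\begin{lem}\label{Step}
The set $\Gamma_0$ is good.
If $\Gamma_n$ is good and no $n$-obstruction includes $\Theta(\Gamma_n) \cap F_n$, then $\Gamma_{n+1}$ is good.
\end{lem}
\begin{proof}
An infinite chain of base worlds is a structure, so $\Gamma_0 = \emptyset$ is good.

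Let $w$ be a root over a $\Gamma_n$-structure.
Since $\Gamma_n$ is good, $w$ belongs to a $\Gamma_n$-structure, and so $D_w \models U_n$.
Also, $D_w$ includes $\Theta(\Gamma_n)$, and it contains no formula together with its negation because $w$ has a successor.
By assumption, $D_w \cap F_n$ is not an $n$-obstruction.
Hence $D_w$ admits $\Gamma_{n+1}$.
This applies in particular to roots over $\Gamma_{n+1}$-structures.

It remains to find a $\Gamma_{n+1}$-structure.
Take a base world $b_0$ of a $\Gamma_n$-structure.
Add base worlds $b_1, b_2, \ldots$ one at a time, with $b_{l+1}$ seeing $b_l$.
By the previous paragraph, we can make $\Gamma_{n+1}$ true at each new world, and the result remains a $\Gamma_n$-structure.
So there are arbitrarily long finite chains of base worlds satisfying $\Gamma_{n+1}$.
By compactness, some structure has a base world $b$ such that $\Gamma_{n+1}$ is true at all $b^{(l)}$.
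The substructure generated by $b$ is as required.
\end{proof}

\section{Arithmetical realization of solutions}\label{Sec:Real}

We prove the converse of the first part of Proposition \ref{Sound}.

\begin{thm}[The realization theorem]\label{Real}
Let $M$ be a co-r.e.\ solution of a program $P$.
Then there is a $\Sigma_1$ provability predicate $\PR(x)$ of $T$ such that
\begin{enumerate}
\item $\PA$ proves all instances of $\D{2}$ and of $A_P$, and in particular $\PA \vdash \ConL$;
\item $M(\PR,\gamma) = M$ for every Yablo sentence $\gamma$ for $\PR(x)$.
\end{enumerate}
\end{thm}
\begin{proof}
We describe an algorithm that outputs finite sets of formulas, each set in a single step.
The predicate $\PR(x)$ is a $\Sigma_1$ formula, beginning with $\exists$, which says that $x$ belongs to a set that is output.
By the fixed point theorem, the algorithm may use the G\"odel number of $\PR(x)$, and hence all the notions of Section \ref{Sec:Str}.
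It starts at Stage $0$ with $D_0 := \emptyset$.

\medskip
\noindent\textsc{Stage $n$.}
\begin{itemize}
\item If some $n$-obstruction includes $D_n$, output the least such obstruction and halt.
\item Otherwise, enumerate $\Theta(\Gamma_{n+1})$ until a set $D_{n+1}$ is found with
\[
D_n \cup \Gamma_{n+1} \subseteq D_{n+1} \subseteq \Theta(\Gamma_{n+1}) \cap F_{n+1} \quad \text{and} \quad D_{n+1} \models U_{n+1}.
\]
Then output $D_{n+1}$ and go to Stage $n+1$.
\end{itemize}

\begin{cl}\label{CL1}
Every stage is reached, and every $\Gamma_n$ is good.
\end{cl}
\begin{proof}
Suppose that the algorithm halts at Stage $n$ with the obstruction $D$.
The union of all its outputs is then $D$, and $\PA$ proves this.
So $T$ proves $\PR(\gn{\varphi})$ for $\varphi \in D$, and it proves $\neg\PR(\gn{\varphi})$ for $\varphi \notin D$.
It also proves every member of $\Gamma_{n+1}$.
Since $D$ does not admit $\Gamma_{n+1}$, the theory $T$ is inconsistent.
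Hence the algorithm never halts.

Now argue by induction.
Suppose that Stage $n$ is reached and $\Gamma_n$ is good.
No $n$-obstruction includes $D_n$, and $D_n \subseteq \Theta(\Gamma_n) \cap F_n$.
By Lemma \ref{Step}, $\Gamma_{n+1}$ is good.
By Lemma \ref{Full}.1, the finite set $\Theta(\Gamma_{n+1}) \cap F_{n+1}$ meets the requirements on $D_{n+1}$.
So the search terminates.
\end{proof}

\begin{cl}\label{CL2}
$\PA$ proves every member of $U$.
\end{cl}
\begin{proof}
Let $\beta \in U_n$.
By Claim \ref{CL1} and $\Sigma_1$-completeness, $\PA$ proves that Stage $n$ is reached.
We argue in $\PA$.
At any later time, the union of the outputs so far is either some $D_l$ or an $l$-obstruction, with $l \geq n$.
In both cases it satisfies $U_l$, and hence $\beta$.
The value of $\beta$ depends on finitely many sentences $\PR(\gn{\varphi})$.
Choose such a later time by which each of these $\varphi$ that is ever output has been output.
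The union at that time gives each $\PR(\gn{\varphi})$ its actual truth value.
Therefore $\beta$ holds.
This argument applies whether the algorithm halts, searches forever, or passes through all stages.
\end{proof}

By Claim \ref{CL1}, the set of formulas that are output includes every $\Gamma_n$ and is included in $\Theta$.
By Claim \ref{CL2} and Corollary \ref{ThetaT}, it is exactly the set of theorems of $T$.
Since $\PR(x)$ is $\Sigma_1$, it is a provability predicate.
The instances of $\D{2}$ and $A_P$ are box combinations in $\Theta(\emptyset)$, so Claim \ref{CL2} gives clause 1.

Finally, let $\gamma$ be a Yablo sentence.
Then $E(\gamma) \in \Gamma_n$ for all large $n$.
By Lemma \ref{Full}.2, $\neg a^*(\gamma) \in \Theta$ if and only if $a \notin M$.
This is clause 2.
\end{proof}

\section{$\Pi_3$-completeness}\label{Sec:Main}

We use Rogers' theorem that $\{e \mid W_e \text{ is recursive}\}$ is $\Sigma_3$-complete; see \cite[Chapter IV]{Soa}.
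Let $P_e$ be the program $P_\ast$ of Proposition \ref{Univ} with the additional clause $\Rightarrow \on(e,0,\ldots,0)$.
Thus $P_e$ has a co-r.e.\ solution if and only if $W_e$ is recursive.
Put
\[
A_e := \neg\Box\bot \land \Box\neg\Box\bot \to A_{P_e}.
\]
This formula is computable from $e$, does not depend on $T$, and has depth two.
It is a theorem of $\GL$, since $\GL$ refutes its antecedent.
In particular, the canonical predicate $\Prov(x)$ satisfies every $A_e$.

\begin{thm}\label{G2}\leavevmode
\begin{enumerate}
\item If $W_e$ is not recursive, then $T \nvdash \ConL$ and $T \nvdash \ConS$ for every $\Sigma_1$ provability predicate of $T$ satisfying $A_e$.
\item If $W_e$ is recursive, then there is a $\Sigma_1$ provability predicate of $T$ satisfying $\D{2}$ and $A_e$ for which $\PA$ proves $\ConL$ and $\ConS$.
\end{enumerate}
\end{thm}
\begin{proof}
1. Suppose that a $\Sigma_1$ provability predicate satisfies $A_e$ and that $T \vdash \ConL$.
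By $\D{1}$, it satisfies the antecedent of $A_e$, and so it satisfies $A_{P_e}$.
By Proposition \ref{Sound}.1, $P_e$ has a co-r.e.\ solution.
Hence $W_e$ is recursive.
The assertion about $\ConS$ follows from the one about $\ConL$.

2. Apply Theorem \ref{Real} to a co-r.e.\ solution of $P_e$.
\end{proof}

\begin{cor}\label{G2cor}
The set $\G$ is $\Pi_3$-complete, and so is its restriction to theorems of $\GL$ of depth two.
The same holds if, in the definition of $\G$, the condition $\M$ is dropped or replaced by $\D{2}$, or if $\ConL$ is replaced by $\ConS$.
\end{cor}
\begin{proof}
All these sets are $\Pi_3$.
By Theorem \ref{G2}, each of them contains $A_e$ exactly when $W_e$ is not recursive.
\end{proof}

By Proposition \ref{Depth1}, depth two is optimal.
It is also the depth of $\D{3}$.

\begin{cor}
There is no r.e.\ set $\mathcal{B} \subseteq \G$ such that, for every $A \in \G$, the logic obtained by adding the schema $A$ to $\MN$ proves some member of $\mathcal{B}$.
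\end{cor}
\begin{proof}
If this logic proves a member of $\G$, then $A \in \G$.
So the existence of $\mathcal{B}$ would make $\G$ r.e.
\end{proof}

We turn to the second question of the introduction.

\begin{thm}\label{Logic}
There is a modal formula $A$ of depth two such that the logic
\[
\Lambda := \bigcap \{\PL(\PR) \mid \PR(x) \text{ is a } \Sigma_1 \text{ provability predicate of } T \text{ satisfying } A\}
\]
is a $\Pi_3$-complete normal extension of $\KD$.
In particular, $\Lambda$ has no r.e.\ axiomatization and is not the provability logic of any single predicate.
\end{thm}
\begin{proof}
Let $A := A_{P_\ast}$.
Then $\Lambda$ is a normal extension of $\KD$, and it is $\Pi_3$ by its definition.
Let $a$ be the configuration $\on(e,0,\ldots,0)$.
By Proposition \ref{Sound} and Theorem \ref{Real}, we have $R_a \in \Lambda$ if and only if no co-r.e.\ solution of $P_\ast$ contains $a$.
By Proposition \ref{Univ}, this holds if and only if $W_e$ is not recursive.
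The last assertion follows because every $\PL(\PR)$ is $\Pi_2$.
\end{proof}

The predicates given by Theorem \ref{Real} satisfy $\D{2}$.
So the theorem remains true if the intersection is restricted to predicates satisfying $\M$ or $\D{2}$.

\section{Rosser provability predicates}\label{Sec:Ros}

A Rosser predicate agrees with $\Prov(x)$ in $\PA + \neg\Prov(\gn{0=1})$.
It therefore cannot wait for a search to terminate, as the predicate of Section \ref{Sec:Real} does.
We can dispense with the waiting when the solution is verified in $\PA$.

\begin{thm}\label{RealR}
Suppose that $M$ is defined by a $\Pi_1$ formula and that $\PA$ proves that $M$ is a solution of $P$.
Then there is a Rosser provability predicate of $T$ satisfying $\D{2}$ and $A_P$.
\end{thm}
\begin{proof}
We define a primitive recursive function $g$.
Let $\Prf(x,y)$ be $x = g(y)$, and let $\PR(x)$ be the associated Rosser formula.
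By the fixed point theorem, $g$ may use the G\"odel number of $\PR(x)$.
The definition starts with Procedure 1 at $n=0$.

\medskip
\noindent\textsc{Procedure 1.}
If some $n$-obstruction includes $\Gamma_n$, let $D$ be the least one and \emph{switch at $n$} to Procedure 2.
Otherwise, let $g(n)$ be the formula of which $n$ is a $T$-proof, or $0$ if there is none, and go on to $n+1$.

\medskip
\noindent\textsc{Procedure 2.}
Let $g(n), g(n+1), \ldots$ list first the members of $D$, then the members of $F_n$ and their negations in descending order of G\"odel numbers, and then all formulas.

\begin{cl}\label{RCL1}
$\PA$ proves: if $g$ switches at $n$ with the obstruction $D$, then $\PR(x)$ agrees with $D$ on $F_n$, and $T$ is inconsistent.
\end{cl}
\begin{proof}
We argue in $\PA$.
The formulas listed before the switch are those of $\Gamma_n$, and $\Gamma_n \subseteq D$.
If $\varphi \in D$, then $\neg\varphi \notin D$, so $\varphi$ is listed before $\neg\varphi$.
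If $\varphi \in F_n \setminus D$, then $\varphi$ first occurs in the descending list, after $\neg\varphi$.
This proves the first assertion.
The order of these first occurrences is a $\Sigma_1$ fact.
So $T$ decides each $\PR(\gn{\varphi})$ with $\varphi \in F_n$ in accordance with $D$.
As $D$ does not admit $\Gamma_{n+1}$, the theory $T$ is inconsistent.
\end{proof}

Hence $g$ never switches in the standard model.
Moreover, $\PA$ proves that $g$ lists exactly the theorems of $T$, whether or not it switches.
Thus $\PR(x)$ is a Rosser provability predicate.

Let $H$ be the sentence saying that $T$ proves every member of $U$.

\begin{cl}\label{RCL2}
$\PA$ proves: if $g$ never switches, then $T$ is consistent and $\Theta \models U$; and if $H$ holds, then $\Theta$ is the set of theorems of $T$.
\end{cl}
\begin{proof}
The second assertion is Corollary \ref{ThetaT}.
For the first, suppose that $g$ never switches.
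Since $\Gamma_n \subseteq \Theta(\Gamma_n) \cap F_n$, Lemma \ref{Step} shows by induction that every $\Gamma_n$ is good.
In particular, no $\Gamma_n$ contains $0=1$.
If $\beta \in U$, then $\Theta(\Gamma_n) \models \beta$ for all large $n$ by Lemma \ref{Full}.1.
For large $n$, the sets $\Theta(\Gamma_n)$ and $\Theta$ agree on the finitely many formulas relevant to $\beta$.
Hence $\Theta \models \beta$.

This argument, including Section \ref{Sec:Str}, can be carried out in $\ACA$, which is conservative over $\PA$ \cite{Sim}.
There we take structures to be countable and given together with their satisfaction relations, and we define $\Theta(\Gamma)$ by first-order derivability.
The axioms for $\Gamma$-structures have a bounded number of quantifier alternations.
So $\ACA$ proves the soundness, completeness, and compactness theorems that we used.
In Lemma \ref{Full}, the structure $\NN_0$ comes from a uniform Henkin construction, $\NN$ is recursive in $\NN_0$, and truth at $t$ is arithmetical in $\NN$.
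The fact that $M$ is a solution is available by hypothesis.
Finally, goodness is an arithmetical property, so the induction on $n$ is available.
Indeed, the question whether $D_w$ admits $\Gamma$ depends on finitely many membership questions about $D_w$.
By completeness, a given list of answers is realized by a root over a $\Gamma$-structure exactly when a certain r.e.\ first-order theory is consistent.
\end{proof}

Let $\mathrm{Sat}(\beta)$ be the arithmetical formula expressing $\{\varphi \mid \PR(\gn{\varphi})\} \models \beta$.
Then $\PA$ proves:
\begin{quote}
$(\ast)$ If $H$ holds, $\beta \in U_n$, and $g$ does not switch before $n$, then $\mathrm{Sat}(\beta)$.
\end{quote}
Indeed, if $g$ switches at some $l \geq n$, this follows from Claim \ref{RCL1}, because the obstruction satisfies $U_l$.
If $g$ never switches, then by Claim \ref{RCL2} the predicate $\PR(x)$ defines the set of theorems of $T$, which is $\Theta$, and $\Theta \models \beta$.

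We show $\PA \vdash \Prov(\gn{H}) \to H$.
Argue in $\PA$, assume that $T$ proves $H$, and let $\beta \in U_n$.
If $g$ switches before $n$, then $T$ is inconsistent and proves $\beta$.
Otherwise, by $\Sigma_1$-completeness, $T$ proves that $\beta \in U_n$ and that $g$ does not switch before $n$.
By $(\ast)$, it proves $\mathrm{Sat}(\gn{\beta})$.
By induction on the Boolean structure of $\beta$, it also proves $\mathrm{Sat}(\gn{\beta}) \leftrightarrow \beta$.
So $T$ proves $\beta$ in both cases.

By L\"ob's theorem \cite{Lob} for $\Prov(x)$, we obtain $T \vdash H$.
Since $g$ never switches in the standard model, $(\ast)$ shows that $T$ proves every member of $U$.
These include the instances of $\D{2}$ and $A_P$.
\end{proof}

\begin{thm}\label{Rosser}
The set of modal formulas satisfied by no Rosser provability predicate of $T$ is $\Pi_1$-hard, and hence not r.e.
The same holds if only Rosser predicates satisfying $\M$, or $\D{2}$, are considered.
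\end{thm}
\begin{proof}
Given $x$, compute an index $e$ for the set of numbers that enter the halting set $\emptyset'$ at a step by which $x$ has not entered it.
If $x \notin \emptyset'$, then $W_e = \emptyset'$.
By Theorem \ref{G2}.1, no Rosser predicate satisfies $A_e$.

If $x \in \emptyset'$, then $W_e$ is finite, and $\PA$ proves an explicit list of its members and of the steps at which they enter.
So the extension $\alpha$ of $\Psi_e$ by $0$ is primitive recursive, and $\PA$ proves that it extends $\Psi_e$.
The proof of Proposition \ref{Univ} then shows in $\PA$ that $M_\alpha$ is a solution of $P_e$.
By Theorem \ref{RealR}, some Rosser predicate satisfies $\D{2}$ and $A_{P_e}$, and hence $A_e$.
\end{proof}

\section{Future Work}\label{Sec:FW}

Our conditions are obtained by coding.
The theorems rule out a general axiomatic description of the conditions that yield the second incompleteness theorem, but they do not decide individual cases, such as the problem on $\mathsf{MND4}$ posed in \cite{KK1}.

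For Rosser predicates we have only a lower bound, because Theorem \ref{RealR} requires a solution that $\PA$ can verify.

\begin{prob}
Is the set of modal formulas satisfied by no Rosser provability predicate of $T$ $\Pi_3$-complete?
\end{prob}

The predicates of Theorem \ref{Real} cannot satisfy $\D{3}$, since they satisfy $\D{2}$ and their consistency is provable.
It would be interesting to know whether $\D{3}$ lowers the complexity.

\begin{prob}\leavevmode
\begin{enumerate}
\item Does $\G$ remain $\Pi_3$-complete if only predicates satisfying $\M$ and $\D{3}$ are considered?
\item Is there a modal formula $A$ such that the logic of the $\Sigma_1$ provability predicates satisfying $\D{2}$, $\D{3}$, and $A$ is $\Pi_3$-complete?
\end{enumerate}
\end{prob}

\end{document}
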